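\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal Cannon for Unpolarized Neutral Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum motion of neutral particles of any nonzero spin in a static
quadrupole magnetic field and a uniform transverse field is considered. It
is proved that, if the transverse field may be strong and rapidly switched,
these two fields approximate every unitary transformation of position and
spin. An arbitrarily large fraction of any cloud, even an unpolarized one,
can thus be gathered into one beam of velocity $v$ and arbitrarily small
velocity spread. The shortest time needed is $v/a+O(1)$, where $a$ is the
largest Stern--Gerlach acceleration. An explicit firing sequence is given,
with a bound on its losses.
\end{abstract}

\maketitle

Many experiments with neutrons, atoms, and molecules begin by turning a
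cloud of particles into a directed beam. Magnetic fields are attractive for
this task because they need no optical transition. Their drawback is that a
gradient drives opposite Zeeman levels in opposite directions and leaves the
level of zero projection alone. Multistage and moving--trap decelerators
[1,2] and magnetic lenses [3] therefore serve selected levels only.
Alternating--gradient traps [4] hold both signs of the moment, provided that
it is nonzero. For spin $1/2$, Badurek, Rauch, and Zeilinger [5] proposed to
avoid the selection by separating the two spin states in momentum and then
rotating them differently. Yukalov and Yukalova [6,7] suggested a cannon
made only of a quadrupole field and a uniform transverse field, as in the
trap of Ref.~[8]. It requires a special initial polarization. Its
collimation was obtained numerically from averaged semiclassical equations,
with squeezing factors of about $20$ to $100$ [6,9]. The one--sided force in
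those equations arises because the projection of the initial spin on the
field is evaluated at the current position of the particle, a step that will
not be used here.

In this paper we determine, from the Schr\"odinger equation, what the same
two fields can do when the transverse one may be strong and fast. They can
fire {\it almost all} particles of {\it any} initial state in one direction,
with an {\it arbitrarily small} velocity spread, and at the {\it largest}
acceleration that the gradient permits. This follows from a more general
fact: the two fields approximate every unitary operator. Controllability of
this kind is known for a spin coupled to a harmonic oscillator [10--12], and
for a spinless particle driven by position--dependent potentials of
unrestricted strength [13,14]. In the present problem there is no trap, the
control does not depend on position, and the force is bounded.

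Consider independent particles of mass $m$, spin $S\geq1/2$, and magnetic
moment $\mu_0\vec S$ in the field
\begin{equation}
\vec B=B_1'\,(x\vec e_x+y\vec e_y-2z\vec e_z)+B_2\vec h(t),\qquad
\vec h\perp\vec e_z,\quad |\vec h|=1 .
\label{field}
\end{equation}
The gradient $B_1'$ is fixed. The constant $B_2$ and the piecewise constant
direction $\vec h(t)$ are at our disposal; unlike in Ref.~[6], $\vec h$ need
not vary slowly. We take $\mu_0B_1'>0$, since the other sign differs by an
inversion of coordinates. In units with $\hbar=m=\mu_0B_1'=1$, the
Hamiltonian is
\begin{equation}
H=H_0-\vec b(t)\cdot\vec S,\qquad
H_0=\frac{p^2}{2}-xS_x-yS_y+2zS_z ,
\label{ham}
\end{equation}
with $\vec b=\mu_0B_2\vec h$, and velocity coincides with momentum. We put
$N=2S+1$ and denote the eigenvectors of $S_z$ by $|n\rangle$,
$n=-S,\dots,S$. The largest Stern--Gerlach acceleration is $a=2S$, or
$2S\mu_0B_1'/m$ in ordinary units. Free flight is described by
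$D(t)=\exp(-itp^2/2)$.

Let us first find what no control can exceed. In the momentum
representation, Eq.~(\ref{ham}) gives a symmetric first--order system with
constant principal coefficients. The same holds for $p^2/2$ plus any
Hermitian matrix that is affine in $\vec r$. All such operators are
essentially self--adjoint on smooth functions of $\vec p$ with compact
support, and their evolution preserves this class [15]. For such functions,
\[
\frac{\partial|\psi|^2}{\partial t}+\nabla_p\cdot\vec j=0,\qquad
\vec j=\psi^\dagger(S_x,\,S_y,\,-2S_z)\,\psi .
\]
Since $j_z\leq a|\psi|^2$, the probability lying ahead of the moving plane
$p_z=u+at$ cannot grow. By continuity and averaging, this extends to all
pure and mixed states. Writing $P_t$ for probabilities at time $t$, we have
the following limit.

(A) {\it For every uniform field $\vec b(t)$, every initial state, and every
$u$,}
\begin{equation}
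P_T(p_z>u+aT)\leq P_0(p_z>u).
\label{limit}
\end{equation}

We now collect the operations that the field (\ref{field}) provides. A
unitary operator $V$ will be called {\it reachable} if, for any finite set
of states and any $\delta>0$, there is a field whose propagator, multiplied
by one constant phase factor, differs from $V$ by less than $\delta$ on each
of these states. If the duration can also be taken within $\delta$ of $T$,
we say that $V$ is reachable in time $T$. Products of reachable operators
are reachable, and their times add. Strong limits of reachable operators are
reachable. Truncating the spectral decomposition of a density matrix shows
that mixed states are then approximated in trace norm.

We repeatedly use Trotter's formula [16]: if $A$ and $A'$ are self--adjoint
and $A+A'$ is essentially self--adjoint on the intersection of their
domains, then $(e^{-itA/M}e^{-itA'/M})^M$ tends strongly to $e^{-it(A+A')}$
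as $M\to\infty$. It shows, first, that the condition $|\vec h|=1$ is no
restriction. Any transverse vector is the midpoint of two transverse vectors
of a given larger length, between which the field can alternate rapidly. We
may therefore use arbitrary piecewise constant transverse fields $\vec b$.

A pulse $\vec b=\alpha\vec e/\eta$ of duration $\eta$ differs from the spin
rotation $\exp(i\alpha\vec e\cdot\vec S)$ by $O(\eta)$ on any Schwartz
function, by Duhamel's formula. Rotations about $x$ and $y$ generate all
others, so every spin rotation is reachable in zero time. Next we average,
as in magnetic resonance [17]. A rotation by $\pi$ about the $j$th axis
reverses the other two spin components. The mean of $H_0$ and its rotated
copy is hence $p^2/2-g_jx_jS_j$, where $(x_1,x_2,x_3)=(x,y,z)$ and
$(g_1,g_2,g_3)=(1,1,-2)$. Rotating, averaging again, and inserting small
rotations, we find from Trotter's formula that the evolution under
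\begin{equation}
\frac{p^2}{2}-fx_j\,\vec e\cdot\vec S+\vec\beta\cdot\vec S,\qquad
|f|\leq|g_j| ,
\label{avail}
\end{equation}
during any time $t\geq0$ is reachable in time $t$. Here the unit vector
$\vec e$ and the vector $\vec\beta$ are arbitrary. The case
$f=0$, $\vec\beta=0$ is free flight.

The case $j=3$, $\vec e=\vec e_z$, $\vec\beta=0$ is solvable. In the
interaction picture the coupling is $-f(z+tp_z)S_z$. Its commutators at
different times are multiples of $S_z^2$, so the Magnus series ends at the
second term, giving
\begin{equation}
E(f,t)\equiv e^{-it(p^2/2-fzS_z)}
=D(t/2)\,e^{iftzS_z}\,D(t/2)\,e^{if^2t^3S_z^2/12}.
\label{kick}
\end{equation}
Two opposite stages displace each level without changing its velocity:
\begin{equation}
E(-f,t)E(f,t)=D(2t)\,e^{-ift^2p_zS_z}\,e^{-if^2t^3S_z^2/3}.
\label{shift}
\end{equation}
Following this by the same pair with $f\to-f$ leaves
$D(4t)\exp(-2if^2t^3S_z^2/3)$. The spin factor is the geometric phase
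familiar from ion traps [18], and we call any operator
$\exp(-i\alpha S_z^2)$ a {\it twist}. Up to a constant phase, twists are
$2\pi$--periodic in $\alpha$. All of them are thus obtained with
$t^3=3\pi/4$ and $0\leq f\leq2$.

Rotations and twists generate all spin matrices of determinant one, up to a
phase [19]. Indeed, their complex Lie algebra contains $S_+$, which is a sum
of the matrices $|n+1\rangle\langle n|$ with nonzero coefficients.
Commutation with $S_z^2$ multiplies these terms by the distinct numbers
$2n+1$. Each term, and likewise each adjoint, therefore lies in the algebra,
and together they generate all traceless matrices. The number of factors
needed is bounded: the products of at most $M$ factors form a compact set,
one of these sets has an interior point by Baire's theorem, and finitely
many of its translates cover the group. Adding free flight if necessary, we
conclude that there is a time $\tau$, depending only on $S$, such that
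\begin{equation}
D(\tau)W\ \text{ is reachable in time }\tau\text{ for every }W\in U(N).
\label{spin}
\end{equation}
For $S=1/2$ one can take $\tau=0$.

These operations already make a cannon. We separate the levels and then turn
each of them, according to its position, into the level $|S\rangle$. This
extends the idea of Ref.~[5] to arbitrary spin. Define
\[
|\chi\rangle=\frac{1}{\sqrt N}\sum_n|n\rangle,\qquad
\Phi|n\rangle=e^{-2\pi inS_z/N}|\chi\rangle .
\]
The matrix $\Phi$ is a discrete Fourier transform and is unitary. Let $W_0$
be a unitary matrix taking $|\chi\rangle$ to $|S\rangle$. Choose $t_1>0$ and
set
\[
d=2t_1^2,\qquad k=\frac{2\pi}{Nd}.
\]
We apply, in this order, the displacement (\ref{shift}) with $f=2$ and
$t=t_1$, the matrix $\Phi$, the kick $E(2,k/2)$, and the matrix $W_0$. The
twists in Eqs.~(\ref{kick}) and (\ref{shift}) are cancelled within the two
steps of type (\ref{spin}). The sequence lasts $T_0=2t_1+2\tau+k/2$, and its
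propagator is $D(T_0)J$, where
\begin{equation}
J=W_0\,e^{ik(z+t'p_z)S_z}\,\Phi\,e^{-idp_zS_z},\qquad
t'=2t_1+\tau+k/4 .
\label{J}
\end{equation}

Let the initial state be $\psi=\sum_n\psi_n|n\rangle$. Just before the
factor $e^{ikzS_z}$ acts, the state is $\sum_n\phi_n\Phi|n\rangle$, with
$\phi_n(\vec r)=[D(t')\psi_n](\vec r-nd\vec e_z)$. Just after it, the
component along $|\chi\rangle$ is $\sum_nc_n\phi_n$, where
\[
c_n(z)=\langle\chi|e^{ikzS_z}\Phi|n\rangle
=\frac1N\sum_{n'}\cos[kn'(z-nd)] .
\]
Unitarity gives $\sum_nc_n^2=1$. Moreover,
$1-c_n^2\leq2(1-c_n)\leq k^2(z-nd)^2(N^2-1)/12$. By Lagrange's identity, the
density of particles that miss $|\chi\rangle$ is
\[
\sum_n|\phi_n|^2-\Big|\sum_nc_n\phi_n\Big|^2
=\sum_{n<n'}|c_{n'}\phi_n-c_n\phi_{n'}|^2
\leq2\sum_n(1-c_n^2)|\phi_n|^2 .
\]
Integrating over $\vec r$, we find that the probability of not ending in the
level $|S\rangle$ is at most
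\begin{equation}
\varepsilon=\frac{2\pi^2}{3}\,\frac{\sigma^2}{d^2},\qquad
\sigma^2=\langle(z+t'p_z)^2\rangle_0 .
\label{eps}
\end{equation}
The average is over the initial state, which may be mixed. If
$\langle z^2\rangle_0$ and $\langle p_z^2\rangle_0$ are finite, then
$\sigma$ grows at most linearly in $t_1$, while $d$ grows quadratically.
Hence $\varepsilon=O(t_1^{-2})$.

The shot itself is the stage $E(2,t_2)$ with $t_2=v/a$, which adds the
velocity $v$ to the level $|S\rangle$. Of the earlier steps only the kick
changes the momentum, and it shifts each level by at most $kS<\pi/d$. All
steps commute with $p_x$ and $p_y$. This proves the first part of the next
statement.

(B) {\it The above sequence, reachable in time $T=v/a+T_0$, leaves the
distribution of transverse velocities unchanged. For any initial spin state
and every $u>0$, it gives}
\begin{equation}
P_T\big(|\vec p-v\vec e_z|>u+\pi/d\big)\leq P_0(|\vec p|>u)+\varepsilon .
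\label{cannon}
\end{equation}
{\it With an additional time
$T_0+[2k(t_2+2\tau+k/2)]^{1/2}$, the sequence can be completed so that it
acts, within $2\sqrt\varepsilon$ in norm, as a spin--independent force $a$
applied for the time $v/a$.}

For the second part, introduce the Galilean boost
$G=\exp\{iv[z+(T_0+t_2/2)p_z]\}$. On the level $|S\rangle$, the operator
$E(2,t_2)D(T_0)$ equals $D(T_0+t_2)G$ up to a phase. The remaining part of
$J\psi$ has norm at most $\sqrt\varepsilon$. After the shot the state is
therefore within $2\sqrt\varepsilon$ of $D(T_0+t_2)GJ\psi$, up to that
phase. It suffices to apply $GJ^{-1}G^{-1}$ in the interaction picture.
Conjugation by $G$ shifts $z$ and $p_z$ by constants, which only adds spin
rotations to the factors of $J^{-1}$. These factors are produced by the
previous four steps, reversed and with $f=-2$, except that the kick is now
centred at a later time $t''$, with $t''-t'=t_2+2\tau+k/2$. But
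\[
e^{-ik(z+t'p_z)S_z}=e^{ik(t''-t')p_zS_z}\,e^{-ik(z+t''p_z)S_z}
\]
up to a twist. By Eq.~(\ref{shift}), the extra displacement takes the time
$[2k(t''-t')]^{1/2}$, and all twists are again cancelled within the step
(\ref{spin}). The result is $D(T)G\psi$, with $T$ the total duration, as
claimed. For example, with $t_1=v^{1/4}$ one has $T=v/a+O(v^{1/4})$ and an
error $O(v^{-1/4})$. The cloud then leaves as a single bunch, with its spin
state preserved.

So far the beam is collimated because $v$ is large compared with the initial
velocities. To reduce the spread itself, we show that every unitary operator
is reachable. The main obstacle is that each operation above is accompanied
by free flight, which runs only forward. Mielnik [13] observed that free
flight can be undone if it is part of a closed loop of lenses. We need a
loop that closes in three dimensions for all $N$ levels at once, although a
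magnetic lens defocuses the levels of one sign and does not act on $n=0$.

For $0<\omega\leq1$, consider the Hamiltonians
\begin{equation}
H_j=\frac{p^2}{2}+\frac{S_z}{\omega^2}+x_jS_x,\qquad
K_j=\frac{p^2}{2}+\Big(\frac{1}{\omega^2}+\frac{\omega^2x_j^2}{2}\Big)S_z ,
\qquad j=1,2,3 .
\label{lens}
\end{equation}
The first is of the reachable form (\ref{avail}), and the second is an ideal
lens. Put $\xi_j=\omega x_j$, $\varphi=\arctan(\omega^2x_j)$, and
$R=\exp(-i\varphi S_y)$. Then, with primes denoting derivatives in $x_j$,
\[
R^\dagger H_jR-K_j=-\varphi'S_yp_j+\frac i2\varphi''S_y
+\frac12\varphi'^2S_y^2
+\Big(\sqrt{\omega^{-4}+x_j^2}-\frac1{\omega^2}
-\frac{\omega^2x_j^2}{2}\Big)S_z .
\]
Here $|\varphi|\leq\omega|\xi_j|$, $|\varphi'|\leq\omega^2$, and
$|\varphi''|\leq\omega^4$, while the last bracket is at most
$\omega^2\xi_j^4/8$ in modulus. For a Schwartz function $\phi$, set
$\phi_t=e^{-itK_j}\phi$. Duhamel's formula, together with
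$\|(R-1)\phi\|\leq S\omega\|\xi_j\phi\|$, yields
\begin{equation}
\big\|\big(e^{-i\theta H_j/\omega}-e^{-i\theta K_j/\omega}\big)\phi\big\|
\leq c_S\,(1+\theta)\,\omega\sup_{0\leq t\leq\theta/\omega}
\big(\|\phi_t\|+\|p_j\phi_t\|+\|\xi_j^4\phi_t\|\big),
\label{lenserr}
\end{equation}
where $c_S$ depends only on $S$.

Let $L_j=\exp(-i\theta K_j/\omega)$, and let $X$ be the cyclic shift of
levels, $X|n\rangle=|n+1\rangle$ for $n<S$ and $X|S\rangle=|-S\rangle$. Fix
$s>0$ and form the cycle
\begin{equation}
C=D(\tau)X\,L_3L_2L_1\,D(s).
\label{cycle}
\end{equation}
During $N$ cycles, a particle starting in any level visits every level once
and returns to its own. In the scaled time $\zeta=\omega t$, each of its
coordinates obeys Hill's equation
\begin{equation}
\frac{d^2\xi}{d\zeta^2}+q(\zeta)\,\xi=0,\qquad p=\frac{d\xi}{d\zeta},
\label{hill}
\end{equation}
with the period $\Lambda=N[3\theta+\omega(s+\tau)]$. The function $q$ equals
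$n$ on an interval of length $\theta$, vanishes on an interval of length
$2\theta+\omega(s+\tau)$, and then repeats this with the next value of $n$.
This is alternating--gradient focusing [20], with one additional property:
{\it changing the coordinate or the initial level only shifts the origin of
$q$}. The $3N$ transfer matrices over one period are therefore conjugate and
have a common trace $\Delta(\theta)$.

This trace vanishes for some $\theta$ in $(0,\pi/\sqrt S)$. To see it, place
the origin at the start of the interval with $q=S$, and take the solution
with $\xi(0)=0$ and $p(0)=1$. For $\theta=0$ it is positive on
$(0,\Lambda]$, and $\Delta=2$. For $\theta=\pi/\sqrt S$ it vanishes at
$\zeta=\theta<\Lambda$. Its zeros are simple and depend continuously on
$\theta$. At the smallest $\theta$ for which a zero appears in
$(0,\Lambda]$, we must thus have $\xi(\Lambda)=0$ and $p(\Lambda)<0$. The
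transfer matrix is then triangular with unit determinant, so that
$\Delta=p(\Lambda)+1/p(\Lambda)\leq-2$. By continuity, $\Delta$ has a zero
at a smaller $\theta$, which we now adopt.

A $2\times2$ matrix with zero trace and unit determinant has the square
$-1$. Hence $C^{4N}$ preserves each level and commutes with all coordinates
and momenta, so it is a constant phase on each level. These phases coincide,
because $C^{4N}$ commutes with $C$, which permutes the levels cyclically.
Omitting the very first free flight, we obtain, up to a phase, the exact
identity
\begin{equation}
C^{4N-1}\,D(\tau)X\,L_3L_2L_1=D(-s).
\label{rewind}
\end{equation}
It remains to replace the $12N$ ideal lenses by the reachable ones. The
scaled duration of the sequence is bounded uniformly in $\omega\leq1$, and
$|q|\leq S$. By Eq.~(\ref{hill}), on each initial level the operators
$\xi_j$ and $p_j$ remain linear combinations of their initial values with
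uniformly bounded coefficients. For a fixed Schwartz function, the norms on
the right of Eq.~(\ref{lenserr}) therefore stay bounded along the whole
ideal sequence, uniformly in $\omega$. Adding the errors of the individual
lenses gives a total error $O(\omega)$. Schwartz functions are dense, and
the limit $\omega\to0$ proves that $D(-s)$ {\it is reachable}.

All free flights can now be cancelled. By Eq.~(\ref{spin}), every spin
matrix $W$ is reachable. By Eq.~(\ref{kick}) and its analogues for $x$ and
$y$, so is $\exp(i\kappa x_jS_z)$ for every real $\kappa$. Conjugation by
$D(t)$ replaces $x_j$ with $x_j+tp_j$. Multiplying such operators and
removing the resulting twist, we reach $\exp(i\ell S_z)$ for every real
affine function $\ell$ of $\vec r$ and $\vec p$.

Let $\mathfrak g$ be the set of bounded Hermitian operators $A$ such that
$e^{itA}$ is reachable for all real $t$. The product formulas for bounded
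operators show that $\mathfrak g$ is a real linear space, closed under
$i[A,A']$. It is closed under bounded strong limits, as the exponential
series shows, and under conjugation by $W$ and by $\exp(i\ell S_z)$. It
contains $S_x$, and hence also
\[
\tfrac12\big(e^{i\ell S_z}S_xe^{-i\ell S_z}
+e^{-i\ell S_z}S_xe^{i\ell S_z}\big)=S_x\cos\ell .
\]
The real combinations of the operators $\cos\ell$ are the Hermitian elements
of the algebra spanned by the Weyl operators $e^{i\ell}$. This algebra is
irreducible on $L^2(\mathbb R^3)$. By the double commutant theorem and
Kaplansky's density theorem [21], every bounded Hermitian operator $A$ on
$L^2(\mathbb R^3)$ is a bounded strong limit of such elements. Thus
$S_xA\in\mathfrak g$. The matrices $WS_xW^\dagger$ span all traceless
Hermitian matrices $Q$, since $su(N)$ is simple. Therefore
$QA\in\mathfrak g$ for all such $Q$ and $A$.

To obtain spin--independent operators, use
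$i[S_xA,S_xA']=iS_x^2[A,A']$. Subtracting the traceless part of $S_x^2$
leaves $i[A,A']\in\mathfrak g$. Let $\Pi_1,\Pi_2,\dots$ be the projectors on
the vectors of any orthonormal basis of $L^2(\mathbb R^3)$. The difference
$\Pi_1-\Pi_M$ is a commutator of this form, as for the Pauli matrices, and
it tends strongly to $\Pi_1$ as $M\to\infty$. So $\mathfrak g$ contains all
spin--independent Hermitian operators of finite spatial rank and, by bounded
strong limits, all bounded ones. Together with the operators $QA$, these
span all bounded Hermitian operators of the particle. Every unitary operator
is the exponential of $i$ times one of them, which proves the general
result.

(C) {\it For every $S\geq1/2$ and every fixed $B_1'\neq0$, each unitary
operator on $L^2(\mathbb R^3)\otimes\mathbb C^N$ is reachable with the field
(\ref{field}).}

We can now find the best performance of the cannon. Fix an initial density
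matrix, a spread $u>0$, and a loss $0<\delta<1$. Let $T_*(v)$ be the infimum
of the durations of all fields (\ref{field}) that achieve
$P_T(|\vec p-v\vec e_z|<u)\geq1-\delta$. The states of the level $|S\rangle$
with $|\vec p|<u$ form an infinite--dimensional subspace. Some unitary
operator maps into it a finite set of eigenvectors of the density matrix
with total weight above $1-\delta/3$. By (C), a field of some finite
duration $T_1$ brings the particle into this subspace with probability above
$1-\delta/2$. This preparation does not depend on $v$. The stage $E(2,v/a)$
then shifts the momenta in the subspace by exactly $v\vec e_z$. For the
opposite bound, choose $u_0$ with $P_0(p_z>u_0)<1-\delta$. By
Eq.~(\ref{limit}), the target cannot be met if $v-u\geq u_0+aT$. Thus we
arrive at the final statement.

(D) {\it For every initial state, pure or mixed, and all $u>0$ and
$0<\delta<1$, there are finite constants $u_0$ and $T_1$ such that, for
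every $v>0$,}
\begin{equation}
\frac{v-u-u_0}{a}\;\leq\;T_*(v)\;\leq\;\frac va+T_1 .
\label{sharp}
\end{equation}

At any fixed $v$, the angular divergence, of order $u/v$, can hence be made
as small as desired. There is no conflict with the conservation of
phase--space volume, since the cloud is free to widen in real space. Lack of
polarization costs only a delay that is independent of $v$.

To indicate the scales of the explicit sequence (B), take $^{87}$Rb with
$S=1$, $|\mu_0|=\mu_B/2$, and the gradient $120$~G/cm used in Ref.~[6]. The
units of length and time are $0.24~\mu$m and $79~\mu$s, and
$a=77$~m/s$^2$. In the Cartesian basis of spin one, rotations are real
orthogonal matrices and twists about the three axes are diagonal. The Cartan
decomposition of $SU(3)$ then shows that two twists suffice in
Eq.~(\ref{spin}), so that $\tau=0.84$~ms. Consider an unpolarized cloud with
root--mean--square size $5~\mu$m and velocity $1$~mm/s along each axis.
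Choosing $t_1=2$~ms gives $d=0.31$~mm, $\sigma<10~\mu$m, and
$T_0=5.7$~ms. By Eq.~(\ref{eps}), the loss is below $1\%$. A shot of $5$~ms
gives $v=39$~cm/s over a path of $1$~mm, which is nearly $400$ times the
transverse velocity spread.

These figures refer to the limiting sequence and are not an experimental
design. The pulses have to dominate the quadrupole field over the occupied
region, where it reaches about $30$~G in this example. Our proofs give a
finite $B_2$ for each state, accuracy, and final velocity, but they do not
estimate it, nor do they estimate $T_1$. Nothing is claimed for a weak or
slowly rotating transverse field. The model also assumes a linear Zeeman
effect and a gradient extending over the whole path, and it omits gravity.
Two other disturbances are easy to bound. A change $\delta\vec b(t)$ of the
control, such as a smoothing of the switching, alters the propagator by at
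most $S\int|\delta\vec b|\,dt$ in norm. If collisions occur at a
state--independent rate $\gamma$, a particle avoids them with probability
$e^{-\gamma T}$, so the useful fraction is at least $e^{-\gamma T}$ times
its collisionless value.

In summary, a static quadrupole and a switched uniform transverse field give
complete approximate control over a neutral particle of any nonzero spin. A
cannon built from them needs no initial polarization. It can collect an
arbitrarily large fraction of the particles, including those with zero spin
projection, into one beam of arbitrarily small velocity spread. Up to a
delay independent of the final velocity, it accelerates them as fast as any
device with the same quadrupole field and a uniform control can.

\begin{thebibliography}{99}

\bibitem{1} N. Vanhaecke, U. Meier, M. Andrist, B. H. Meier, and F. Merkt,
Phys. Rev. A {\bf 75}, 031402(R) (2007).

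\bibitem{2} E. Lavert-Ofir {\it et al.}, New J. Phys. {\bf 13}, 103030
(2011).

\bibitem{3} K. Baumann {\it et al.}, {\it A time lens for high resolution
neutron time of flight spectrometers}, arXiv:cond-mat/0509132; C. Deppner
{\it et al.}, Phys. Rev. Lett. {\bf 127}, 100401 (2021).

\bibitem{4} E. A. Cornell, C. Monroe, and C. E. Wieman, Phys. Rev. Lett.
{\bf 67}, 2439 (1991).

\bibitem{5} G. Badurek, H. Rauch, and A. Zeilinger, Z. Phys. B {\bf 38}, 303
(1980).

\bibitem{6} V. I. Yukalov and E. P. Yukalova, {\it Cannon for neutral
particles}, Phys. Lett. A {\bf 253}, 173 (1999); arXiv:cond-mat/9809103.

\bibitem{7} V. I. Yukalov, Phys. Rev. A {\bf 56}, 5004 (1997).

\bibitem{8} W. Petrich, M. H. Anderson, J. R. Ensher, and E. A. Cornell,
Phys. Rev. Lett. {\bf 74}, 3352 (1995).

\bibitem{9} V. I. Yukalov and E. P. Yukalova, {\it Magnetic semiconfinement
of neutral atoms}, arXiv:cond-mat/0210634.

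\bibitem{10} C. K. Law and J. H. Eberly, Phys. Rev. Lett. {\bf 76}, 1055
(1996); U. Boscain, P. Mason, G. Panati, and M. Sigalotti,
arXiv:1503.05937.

\bibitem{11} M. Keyl, R. Zeier, and T. Schulte-Herbr\"uggen, New J. Phys.
{\bf 16}, 065010 (2014), where controllability is formulated in the strong
operator topology.

\bibitem{12} A. Eickbusch {\it et al.}, Nature Phys. {\bf 18}, 1464 (2022),
where conditional displacements and spin rotations serve as a universal set
of operations.

\bibitem{13} B. Mielnik, Rep. Math. Phys. {\bf 12}, 331 (1977); J. Math.
Phys. {\bf 27}, 2290 (1986).

\bibitem{14} K. Beauchard and E. Pozzoli, arXiv:2410.02383; E. Pozzoli,
arXiv:2605.23665.

\bibitem{15} P. R. Chernoff, J. Funct. Anal. {\bf 12}, 401 (1973).

\bibitem{16} M. Reed and B. Simon, {\it Methods of Modern Mathematical
Physics}, Vol.~I (Academic, New York, 1980), Theorem VIII.31.

\bibitem{17} U. Haeberlen and J. S. Waugh, Phys. Rev. {\bf 175}, 453 (1968).

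\bibitem{18} A. S{\o}rensen and K. M{\o}lmer, Phys. Rev. A {\bf 62}, 022311
(2000).

\bibitem{19} I. H. Deutsch and P. S. Jessen, arXiv:0909.4506.

\bibitem{20} E. D. Courant and H. S. Snyder, Ann. Phys. (N.Y.) {\bf 3}, 1
(1958).

\bibitem{21} I. Kaplansky, Pacific J. Math. {\bf 1}, 227 (1951).

\end{thebibliography}

\end{document}
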